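# Two angular momenta do not determine a radial potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rundell and Sacks conjectured in 2001 that a radial potential on the unit ball is determined by its Dirichlet eigenvalues for any two distinct angular momenta. We show that the conjecture fails for every pair of angular momenta: arbitrarily many distinct $L^2$ potentials can share both spectra. We also show that, for every pair, local uniqueness holds on an open dense set. The counterexamples are obtained by inserting deep eigenvalues into strongly singular potentials by commutation.

## 1. Introduction

For real $q\in L^2(0,1)$ and an integer $\ell\ge0$, let $\Sigma_\ell(q)$ be the set of eigenvalues of
$$-f''+\Big(\frac{\ell(\ell+1)}{x^2}+q\Big)f=\lambda f,\qquad f(0)=f(1)=0 .$$
These are the Dirichlet eigenvalues of $-\Delta+q(|\cdot|)$ on the unit ball of $\mathbb R^3$ with angular momentum $\ell$. The inverse problem for these Bessel operators is a main motivation for the singular commutation theory of Kostenko, Sakhnovich and Teschl [KST2], which continues work of Krein.

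One spectrum together with its norming constants determines $q$, while one spectrum alone does not [PT, GR, Ca, Se, KST1]. Since norming constants are not energy levels, one wants to replace them by the spectrum of a second angular momentum.

**Conjecture** (Rundell–Sacks [RS]; see [GGHN, §1]). If $\ell_1\ne\ell_2$, then $\Sigma_{\ell_1}(q)$ and $\Sigma_{\ell_2}(q)$ determine $q$.

The best previous results support it. Carlson and Shubin [CS], extending [Sh], proved that the joint isospectral sets are locally finite dimensional when $\ell_2-\ell_1$ is odd. Gobin, Grébert, Helffer and Nicoleau [GGHN] proved local uniqueness near $q=0$ for the pairs $(0,1)$, $(1,2)$, $(0,3)$, and linearized uniqueness at $q=0$ for $(0,2)$. They also proved global uniqueness from infinitely many momenta with $\sum1/\ell_k=\infty$.

We disprove the conjecture for every pair.

**Theorem A.** *Let $0\le\ell_1<\ell_2$ and $n\ge1$ be integers. There are pairwise distinct real $q_0,\dots,q_n\in L^2(0,1)$ such that*
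$$\Sigma_{\ell_i}(q_0)=\dots=\Sigma_{\ell_i}(q_n),\qquad i=1,2 .$$

**Theorem B.** *Let $0\le\ell_1<\ell_2$. Every $q$ in an open dense subset of real $L^2(0,1)$ has a neighbourhood on which $q\mapsto(\Sigma_{\ell_1}(q),\Sigma_{\ell_2}(q))$ is injective.*

For odd $\ell_2-\ell_1$, Theorem B overlaps with the rigidity results of [Sh, CS, GGHN]. For even differences I know of no earlier local uniqueness theorem at any potential. The potentials in Theorem A are large, and local uniqueness at $q=0$ for general pairs is not decided here.

**The idea.** Put
$$W=\gamma x^{-2},\qquad \gamma=\ell_2(\ell_2+1)-\ell_1(\ell_1+1).$$
A deep reflectionless well at $\xi$ carries one eigenvalue. If this is $\lambda$ for $\ell_1$, it is about $\lambda+W(\xi)$ for $\ell_2$. With several wells, the spectra do not say which eigenvalues belong together, and another pairing corresponds to other positions. This resembles the switching components of discrete tomography.

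The difficulty is to make all the other eigenvalues agree exactly. We insert $N$ wells into a background with the singularity $2N(2N+1)(1-x)^{-2}$, which the insertions remove. The linearized background problem is generically injective, and its cokernel is bounded independently of $N$ (§§3–4). The wells perturb this problem only slightly (§5). Tuning their depths cancels the remaining finite dimensional obstruction (§6).

**Notation.** Throughout, $y=1-x$ and $p\in\{3/2,2\}$. We write
$$X=L^p(0,1),\qquad X^1=\{f\in X: xyf'\in X\},\qquad \Pi_\pm f(x)=f(x)\pm f(1-x).$$
A subscript $0$ on $X$ or $X^1$ means mean zero, and $X_\pm=\Pi_\pm X$. Note that $C_c^\infty(0,1)$ is dense in $X^1$.

## 2. Commutation

Let $V_{a,b}=a(a+1)x^{-2}+b(b+1)y^{-2}$ for integers $a,b\ge0$. A potential $Q$ has *class* $(a,b)$ if $Q-V_{a,b}\in X$. The equation $-f''+Qf=\lambda f$ then has a solution asymptotic to $x^{a+1}$ at $0$, whose multiples we call *regular* at $0$. All other solutions are asymptotic to nonzero multiples of $x^{-a}$. The same holds at $1$.

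For real $Q$, let $\operatorname{spec}Q$ be the set of $\lambda$ having a nonzero solution regular at both ends. Comparison with Bessel functions at each end ([KST1, §2], [Se, §2]) shows that the eigenvalue gaps are bounded below. It also shows that the normalized eigenfunctions satisfy, locally uniformly in $Q$,
$$|\phi_n(x)|\le C\min(1,nx)^{a+1}\min(1,ny)^{b+1}.\tag{2.1}$$

If a solution $w$ behaves like $x^\alpha$ with $\alpha\neq0$, then near $0$
$$\zeta:=w'/w-\alpha/x\in W^{1,p},\qquad\zeta(0)=0,\tag{2.2}$$
and $\zeta=O(x)$ if $Q-V_{a,b}$ is bounded. Indeed, $\zeta'+2\alpha\zeta/x+\zeta^2$ is a given $L^p$ function, so Hardy's inequality and contraction give one such $\zeta$. For $\alpha<0$, adding a regular solution to $w$ changes $\zeta$ by a $W^{1,p}$ function of size $O(x^{2a})$.

We use the following standard facts [GT, KST2].

**Single commutation.** Let $w>0$ be a solution at energy $\lambda\notin\operatorname{spec}Q$, called the *seed*. Put $m=w'/w$ and
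$$\hat Q=Q-2m'=-Q+2m^2+2\lambda .$$
By (2.2), the index at an endpoint rises by one if $w$ is regular there, and falls by one if $w$ is unbounded there. We also allow $a=0$ and $w'(0)=0$. This produces a Neumann condition, which we call index $-1$.

At energies other than $\lambda$, the map $f\mapsto f'-mf$ preserves regularity at each end. Hence the spectrum is unchanged if $w$ is regular at one end. It gains $\lambda$, with eigenfunction $1/w$, if $w$ is regular at neither.

**Double commutation.** Let $b\ge2$, let $f$ be regular at $0$ only, and let $\tau=c+\int_0^xf^2$ with $c>0$. Then $Q-2(\log\tau)''$ has class $(a,b-2)$ and spectrum $\operatorname{spec}Q\cup\{\lambda\}$. Where $f\ne0$, this is the composition of the steps with seeds $f$ and $\tau/f$.

Conversely, if $\psi$ is an eigenfunction of $P$, then $P-2(\log\int_x^1\psi^2)''$ has that eigenvalue removed. The seeds are $\psi$ and $\psi^{-1}\int_x^1\psi^2$. Iterating either operation replaces the function under the logarithm by the corresponding Gram determinant [GT, §4].

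## 3. A Fredholm map encoding two spectra

### 3.1. Regular potentials

Let $Q\in X$. By [Ma, §1.2], the solution at energy $k^2$ with $f(0)=1$, $f'(0)=ik$ satisfies
$$f(1)=e^{ik}+2\int_0^1h(s)e^{ik(2s-1)}ds,\qquad h(s)=H(s,1-s),$$
$$H(s,t)=\tfrac12\int_0^sQ+\int_0^s\!\!\int_0^tQ(\alpha+\beta)H(\alpha,\beta)\,d\beta\, d\alpha .$$
Here $h(0)=0$ and $h(1)=\frac12\int Q$. Take odd and even parts in $k$ and use Hadamard's theorem. The Dirichlet spectrum is then equivalent to the data $(\int Q,\Pi_+h')$, and the Neumann–Dirichlet spectrum to $(\int Q,\Pi_-h')$.

By Volterra iteration, $J=H_s-H_t-Q(s)/2$ is a continuous function depending analytically on $Q\in L^1$. We have $2h'=Q+\mathcal N(Q)$ with $\mathcal N(Q)(x)=2J(x,y)$. Differentiation gives
$$\mathcal N(Q)'=Q(x)\Big(\int_x^1Q-\int_0^xQ\Big)+2\int_x^1Q(s)J(x,s-x)\,ds-\int_y^1Q(s)\big[Q(s-y)+2J(s-y,y)\big]ds .$$
Thus $\mathcal N:X\to W^{1,p}$ is analytic. At a bounded $Q$,
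$$(d\mathcal N\,v)'=\Big(\int_x^1Q-\int_0^xQ\Big)v+Cv,\tag{3.1}$$
where $C:L^1\to L^\infty$ is bounded, and hence compact on $X$.

### 3.2. Reduction to regular potentials

Fix an even $r\ge0$ and a real $u\in C_c^\infty(0,1)$. Put $Q^i=V_{\ell_i,r}+u$ and $n_i=\lceil(\ell_i+r)/2\rceil$.

Apply to $Q^i$ a chain of single commutations at successively lower, very negative energies. First use seeds regular at one end, until the right index is $n_i$. Then insert $n_i$ eigenvalues. The result is a bounded potential $Q^i_\natural$, of class $(0,0)$ for even $\ell_i$ and $(-1,0)$ for odd $\ell_i$. The number of steps is even, since the right index goes from $r$ to $0$.

Each step extends to small perturbations $v\in X$. Put $\mathcal Gv=w^{-2}\int_{x_*}^xw^2v$, where $x_*$ is the endpoint at which $w$ is bounded, or $1/2$ if there is none. By Hardy's inequality, $\mathcal G:X\to W_0^{1,p}$ is bounded. Solve $\zeta=\mathcal G(v-\zeta^2)$ and use the seed $we^{\int\zeta}$. The new perturbation is
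$$\hat v=v-2\zeta'=-v+4m\zeta+2\zeta^2 .\tag{3.2}$$
So the chain takes $Q^i+v$ to $Q^i_\natural+\Phi_i(v)$. The map $\Phi_i$ preserves the mean, and $\Phi_i(v)-v$ is analytic with values in $X^1$.

With $\epsilon_i=(-1)^{\ell_i}$, define
$$F_i(v)=\Pi_{\epsilon_i}\big[\Phi_i(v)+\mathcal N(Q^i_\natural+\Phi_i(v))-\mathcal N(Q^i_\natural)\big].$$
This map has three properties.

* **(F1)** $F_i(v)-\Pi_{\epsilon_i}v$ is analytic with values in $X^1$.
* **(F2)** For small real $v,\tilde v$, the potentials $Q^i+v$ and $Q^i+\tilde v$ are isospectral if and only if $\int v=\int\tilde v$ and $F_i(v)=F_i(\tilde v)$.
* **(F3)** $dF_i(v)X_0$ has codimension at least $n_i\ge r/2$ in $X_{\epsilon_i}$.

For (F3), note that the inserted eigenvalues $-\kappa_j^2$ do not move. So the range is annihilated by the $n_i$ independent functions $\cosh\kappa_j(2x-1)$ if $\epsilon_i=1$, and $\sinh\kappa_j(2x-1)$ if $\epsilon_i=-1$.

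From now on we restrict $F_i$ to $X_0$. Let $Y=X_{\epsilon_1}\times X_{\epsilon_2}$ if $\epsilon_1\ne\epsilon_2$. If $\epsilon_1=\epsilon_2=\epsilon$, let
$$Y=\{(f_1,f_2)\in X_\epsilon^2: f_2-f_1\in X^1\}$$
with its natural norm. By (F1), $F=(F_1,F_2)$ is analytic with values in $Y$.

**Proposition 1.** *The operator $dF(0):X_0\to Y$ is Fredholm of index $\iota-r$, where $\iota$ depends only on $\ell_1,\ell_2$.*

*Proof.* Identify $v$ with $(v(x),v(1-x))$ on $(0,\frac12)$. Consider matrix operators of the form
$$a(x)+\text{truncated Mellin convolution}+\text{compact}.$$
Here $a$ is continuous on $[0,\frac12]$, and the convolution kernel is integrable after the substitution $v\mapsto x^{1/p}v$, $x=e^{-s}/2$. These operators form an algebra, and the product of such a convolution with a continuous function vanishing at $0$ is compact. The *symbol* is $a(0)$ plus the multiplier of the convolution on $x^{z-1}$, where $\operatorname{Re}z=1-1/p$.

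If $\det a$ has no zero, multiplication by $a(0)a(x)^{-1}$ gives a Wiener–Hopf operator plus a compact one. By [GK], the operator is then Fredholm if the determinant of the symbol has no zero, and its index is given by the winding number.

The operator $(xy)^{-1}\mathcal G$ lies in this algebra. Its off-diagonal entries have rank at most one, and its symbol is $1/(z+2\alpha)$ at an end where the seed has exponent $\alpha$. By (3.2), one step has symbol $-(z-2\alpha)/(z+2\alpha)$. Raising and lowering factors cancel, so $d\Phi_i(0)$ has symbol $\operatorname{diag}(T_{\ell_i},T_r)$, where
$$T_\ell(z)=\prod_{j=1}^\ell\frac{z+2j}{z-2j}.$$
Each factor has index $-1$; it is the symbol of an index reduction operator of [GR, RS]. Moreover $|T_{\ell_2}|>|T_{\ell_1}|>0$ for $0<\operatorname{Re}z<1$.

*Different parities.* The matrix $a$ is constant and invertible. The determinant of the symbol is $\pm T_r(T_{\ell_1}+T_{\ell_2})\ne0$.

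*Equal parities.* Replace the second component by $(x(f_2-f_1))'$ on $(0,\frac12)$. By Hardy's inequality, $f\mapsto(xf)'$ is an isomorphism from $\{f: f,xf'\in L^p\}$ onto $L^p$. So this changes the index by a constant depending only on $\epsilon$. The new operator lies in the algebra, by (3.1) and the identity $(m\mathcal Gv)'=(m'-2m^2)\mathcal Gv+mv$.

The multiplication part of $v\mapsto[(d\Phi_i-I+d\mathcal N\,d\Phi_i)v]'$ is
$$\theta_i=-4\sum m+\int_x^1Q^i_\natural-\int_0^xQ^i_\natural,$$
where the sum runs over the chain. We have $2\sum m'=Q^i-Q^i_\natural$. By (2.2), $\sum m$ has no constant term at either end. Hence $\theta_i=\int_x^1Q^i-\int_0^xQ^i$, with integrals taken as Hadamard finite parts, and
$$\theta:=\theta_2-\theta_1=\gamma(2/x-1).$$
Therefore
$$a(x)=\begin{pmatrix}1&\epsilon\\x\theta(x)&-\epsilon x\theta(1-x)\end{pmatrix},\qquad \det a=-2\epsilon\gamma\Big(1+\frac{x^2}{1-x}\Big)\ne0 .$$
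The symbol has rows $(T_{\ell_1},\epsilon T_r)$ and $(z(T_{\ell_2}-T_{\ell_1}),0)$, so its determinant has no zero.

In both cases $r$ enters the determinant only through the factor $T_r$. There are no zeros or poles in the strip $0<\operatorname{Re}z<1$, so the index does not depend on $p$. ∎

## 4. Generic injectivity

In this section $p=2$ and all functions are real. Near $0$, the dimension of $\ker dF(v)$ and the coranks of $dF_1(v)$, $dF_2(v)$ are finite and upper semicontinuous. They are therefore locally constant on an open dense set. Fix an arbitrarily small $v_0\in C_c^\infty\cap X_0$ in that set.

**Proposition 2.** *The operator $dF(v_0)$ is injective.*

*Proof.* Suppose $0\ne t\in\ker dF(v_0)$. By the constant rank theorem, $t$ is tangent to a curve through $v_0$ on which $F$ is constant. Both spectra are constant on this curve. Let $\phi_n,\psi_n$ be the normalized eigenfunctions of $Q^1+v$ and $Q^2+v$, with eigenvalues $\lambda_n,\mu_n$. Put $P=\int_0^xt$.

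*Step 1.* We claim that, at $v_0$,
$$P=\sum a_n\phi_n^2=\sum b_n\psi_n^2,\qquad\sum n^2(a_n^2+b_n^2)<\infty.\tag{4.1}$$
In class $(0,0)$ or $(0,1)$, every tangent vector to an isospectral set has the form $\sum a_n(\phi_n^2)'$ with $\sum n^2a_n^2<\infty$ ([PT, Ch. 4]; [Se, Theorem 4.2], after reflection). Follow the chain until it reaches one of these classes, and go back one step at a time.

By (3.2), the primitives of successive tangent vectors satisfy
$$(P+\hat P)'=2m(P-\hat P).$$
Corresponding normalized eigenfunctions satisfy $\phi'=m\phi+s\hat\phi$ and $\hat\phi'=-m\hat\phi-s\phi$ for a constant $s$. So the pair $(\phi^2,\hat\phi^2)$ obeys the same relation. So does $(0,\hat\phi^2)$ for an inserted eigenfunction.

If $\hat P=\sum a_n\hat\phi_n^2$, it follows that $P-\sum a_n\phi_n^2$ is a multiple of $w^2$. It is bounded by (2.1), while $w$ is unbounded. Hence it vanishes, which proves (4.1).

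*Step 2.* The function
$$\Lambda(v)=\sum a_n(\lambda_n(v)-\lambda_n(v_0))-\sum b_n(\mu_n(v)-\mu_n(v_0))$$
is $C^1$, with gradient $\sum a_n\phi_n^2-\sum b_n\psi_n^2$. It is constant on the fibres of $F$, and $d\Lambda(v_0)=0$. Constant rank coordinates show that $d\Lambda=0$ on $X_0$ along our curve. The gradient is then constant in $x$, and hence zero.

We may differentiate this identity termwise in $L^1$ along the curve, because the variations $\dot\phi_n$ are uniformly bounded in $L^2$. With $K_1(x,z)=\sum a_n\phi_n(x)\phi_n(z)$, these variations are
$$\dot\phi_n(x)=\tfrac14\int_0^1\operatorname{sgn}(x-z)K_1(x,z)\phi_n(z)\,dz .$$
For $P=\phi_m^2$ this is checked by substitution in $(-\partial^2+Q^1+v_0-\lambda_n)\dot\phi_n=-t\phi_n$, $\dot\phi_n\perp\phi_n$. It extends to (4.1), since $t\phi_n\in H^{-1}$ depends continuously on $P\in L^\infty$. Defining $K_2$ likewise, we conclude that
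$$I(x)=\int_0^1\operatorname{sgn}(x-z)K_i(x,z)^2dz$$
is the same for $i=1,2$.

*Step 3.* By (2.1), $K_1(x,z)=o(\sqrt x)$ uniformly in $z$, and likewise at $1$. Also $\int_0^1 K_1^2\,dz=\sum a_n^2\phi_n(x)^2$. Dominated convergence gives
$$\lim_{x\to0}\frac{I}{x^2}=-\sum a_n^2\phi_n'(0)^2,\qquad B:=\lim_{x\to1}\frac I{y^2}=\sum a_n^2\phi_n'(1)^2 .$$
The same holds with $b_n,\psi_n$. If $\ell_1=0$, the first limit is negative for $i=1$ and zero for $i=2$. This is a contradiction.

Let $\ell_1\ge1$ and $Q=Q^i+v_0$. For finite sums we have $K_{xx}-K_{zz}=(Q(x)-Q(z))K$. Multiply by $2(K_x+K_z)$ and integrate over $z<x$. This gives
$$\int_0^1Q'I=2\int_0^1t^2-B .$$
By (2.1), $\int|Q'|\phi_n^2=O(n^2)$, and likewise for $\psi_n$. Applied to tails, the identity shows that the series for $t$ converges in $L^2$. So the identity holds for the full sums. Subtracting the cases $i=1,2$ gives
$$0=\int_0^1W'I=\iint_{z<x}\big(W'(x)-W'(z)\big)K_1(x,z)^2\,dz\,dx>0,$$
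since $W$ is strictly convex. This is a contradiction. ∎

**Proof of Theorem B.** Take $r=0$. Since $dF(v_0)$ is injective with closed range, $F$ is injective near $v_0$. By (F2), and since adding a constant shifts all eigenvalues, the two spectra determine $q$ near $u+v_0$. Such points are dense, and the property is open. ∎

## 5. Deep wells

Let $r=2N$ and $u=0$, with $v_0$ as in §4. Fix $\delta,C_0>0$, and let $\kappa\to\infty$. A *configuration* consists of points $\xi_j$ and energies $\lambda_j=-\kappa_j^2$, $1\le j\le N$. Writing $\lambda_j^*=\lambda_j+W(\xi_j)$, we require the following.

* The gaps in $0<\xi_1<\dots<\xi_N<\xi_{N+1}=1$ exceed $10\delta$.
* We have $C_0^{-1}\le\kappa_j/\kappa\le C_0$.
* For $i\ne j$, either $|\kappa_i-\kappa_j|\ge\kappa/C_0$, or both $|\lambda_i-\lambda_j|$ and $|\lambda_i^*-\lambda_j^*|$ lie in $[C_0^{-1},C_0]$.

Put $Q_0=V_{\ell_1,r}+v_0+v$, where $v$ is complex and $\|v\|_p<1$. All estimates are uniform in $v$ and in the configuration. *Negligible* means $O(e^{-c\kappa})$ for some $c>0$.

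**Proposition 3.** *For large $\kappa$ there are $q\in X$, $R\in X_0^1$ and numbers $\mu_j$ with the properties below. They are analytic in $v$, continuous in the configuration, real for real $v$, and independent of $p$.*

**(a)** *For real $v$,*
$$\Sigma_{\ell_1}(q)=\operatorname{spec}Q_0\cup\{\lambda_j\},\qquad\Sigma_{\ell_2}(q)=\operatorname{spec}(Q_0+W+R)\cup\{\mu_j\}.$$

**(b)** *$\mu_j=\lambda_j^*+O(\kappa^{-1})$ and $\|R\|_{X^1}=O(\kappa^{-1/p})$.*

**(c)** *$q+\sum2\kappa_j^2\operatorname{sech}^2\kappa_j(x-\xi_j)=O(1)$ in $L^p(0,1-\delta)$.*

**(d)** *For $v=0$, $R$ and $R'$ are negligible on $(0,2\delta)$. On $(0,1-\delta)$,*
$$|R|+|R'|\lesssim\kappa^{-1}+\sum e^{-c\kappa|x-\xi_j|},$$
$$\int_0^xR=\sum\frac2{\kappa_j}\big(W-W(\xi_j)\big)1_{x>\xi_j}+o(\kappa^{-1})\quad\text{in }L^1 .$$

**(e)** *Let $v=0$. Suppose two configurations have the same set $\{\lambda_j\}$, and the same set $\{\lambda_j^*\}$ up to $O(\kappa^{-1})$. Then their functions $R$ differ by $o(\kappa^{-1})$ in the $X^1$ norm on $(1-2\delta,1)$.*

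We will insert the $\lambda_j$, add $W$, and remove the $\mu_j$.

### 5.1. Riccati estimates

Put $\omega=\kappa+1/y$ and
$$\mathcal Kg(x)=\int\min(\omega(x),\omega(t))\,e^{-c\kappa|x-t|}|g(t)|\,dt .$$
The kernel is at most $\kappa e^{-c\kappa|x-t|}+1/\max(1-x,1-t)$. By the inequalities of Young and Hardy, $\mathcal K$ is uniformly bounded on $L^p$.

We use two classes of functions.

* $g$ is *tame* if $\|g\|_p=O(1)$ and, when $v=0$, also $g=O(1)$ on each fixed $(0,b)$ with $b<1$.
* $g$ is *small* if $\|g\|_p=O(\kappa^{-1/p})$ and, when $v=0$, also $|g|\lesssim\kappa^{-1}+\sum e^{-c\kappa|x-\xi_j|}$ on each such interval.

The operator $\mathcal K$ preserves both classes. The function $(1+\kappa y)^{-1}$ is small, and so is $g/\kappa$ for tame $g$.

Let $w$ be zero-free with $|w'/w|\lesssim\omega$. Suppose that, for $t$ between a base point $x_*$ and $x$,
$$\Big|\frac{w(t)}{w(x)}\Big|\lesssim e^{-c\kappa|x-t|}\min\Big(\frac{\omega(t)}{\omega(x)},\frac{\omega(x)}{\omega(t)}\Big).\tag{5.1}$$
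Then $\mathcal GD=w^{-2}\int_{x_*}^xw^2D$ satisfies
$$\omega|\mathcal GD|\lesssim\mathcal KD,\qquad y\omega|\mathcal GD|\lesssim\mathcal K(yD),\qquad\|\mathcal GD\|_\infty\lesssim\kappa^{1/s-1}\|D\|_s\quad(1\le s\le\infty).\tag{5.2}$$
For the middle bound use $y(x)/y(t)\le(1+\kappa|x-t|)\,\omega(t)/\omega(x)$.

Consequently, for tame $D$ we can solve
$$\zeta'+2(w'/w)\zeta+\zeta^2=D\tag{5.3}$$
by contraction in a sup norm ball of radius $O(\kappa^{-1/3})$. The functions $\omega\zeta$ and $\zeta'$ are tame. If $x_*<1$, we may prescribe $\zeta(x_*)=O(\kappa^{-1/3})$. This adds only terms that are negligible at distance $\delta$ from $x_*$.

### 5.2. The model at the singular endpoint

On $(-\infty,1)$ let $U_0=r(r+1)y^{-2}$. Let $w_1(k,x)\sim e^{-ky}$ be its decaying solution at energy $-k^2$, where $k\asymp\kappa$. For $1\le i\le r$ and $j=\lceil i/2\rceil$, commute with the seed $w_i(\kappa_j,\cdot)$. Call its logarithmic derivative $m_i$ and the new potential $U_i$. As in [KST2, §3], the new decaying solutions are
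$$w_{i+1}(k,x)=\frac{\kappa}{w_i(\kappa_j,x)}\int_{-\infty}^xw_i(\kappa_j,t)w_i(k,t)\,dt .$$

The function $e^{ky}w_1$ is a polynomial of degree $r$ in $1/(ky)$ with positive coefficients. By induction, for $i\le r$,
$$w_i=e^{-ky}A_i,\qquad A_i\asymp(\omega/\kappa)^{r-i+1},\qquad|y^nA_i^{(n)}|\lesssim A_i .$$
Thus $\vartheta_i=m_i-\kappa_j$ satisfies $|\vartheta_i|\lesssim y^{-1}$ and $|\vartheta_i'|+|U_i|\lesssim y^{-2}$. The Riccati equation then gives $|\vartheta_i|\lesssim\kappa^{-1}y^{-2}$.

The integral above is a Wronskian divided by $k^2-\kappa_j^2$. Hence, after rescaling by $\kappa$, the function $y^{r-i+1}w_i$ is analytic and nonzero at $y=0$, jointly in the parameters. By (2.2), $U_r$ has no pole. Therefore $|U_r|\lesssim\kappa^2$.

For odd $i$ put $\sigma_i=1$. For even $i$ let $\sigma_i$ be $\tanh\kappa_j(x-\xi_j)$, changed negligibly in $C^2$ so that it equals $1$ for $x\ge\xi_j+\delta$. Put
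$$M_i^0=\kappa_j\sigma_i+\vartheta_i .$$
Then $(M_i^0)'+(M_i^0)^2+\lambda_j=U_{i-1}+O(1)$. The function $\exp\int M_i^0$ satisfies (5.1), with $x_*$ on the left for odd $i$, and with $x_*=\xi_j$ for even $i$.

### 5.3. Inserting the eigenvalues

We construct $Q_j=Q_{j-1}-2(\log\tau_j)''$ with $\tau_j=c_j+\int_0^xf_j^2$. Here $f_j$ is the solution for $Q_{j-1}$ at $\lambda_j$ that is regular at $0$. Let $M_{2j-1}$ and $M_{2j}$ be the logarithmic derivatives of $f_j$ and $\tau_j/f_j$. We prove two statements by induction.

* **(I)** On $(\xi_j-3\delta,1)$, for $i=2j-1,2j$, we have $M_i-M_i^0=O(\kappa^{-1/3})$, and $\omega(M_i-M_i^0)$ and $(M_i-M_i^0)'$ are tame. In particular, $Q_j-U_{2j}+2\kappa_j^2\operatorname{sech}^2\kappa_j(x-\xi_j)$ is tame there.
* **(II)** On $(0,\xi_j-\delta)$, the first two derivatives of $\log\tau_j$ are negligible, and the third is $O(e^{-c\kappa}(1+|v|))$.

The next lemma carries a solution through the earlier wells.

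**Lemma 4.** *Assume (I) and (II) below stage $j$. Let $a\in[\xi_j-4\delta,\xi_j-3\delta]$ and $Z\in\{0,W\}$. On $(0,a)$ let $P=Q_{j-1}+Z$, up to a term negligible in $L^p$. Let $|\mu-\lambda_j-Z(\xi_j)|\le1/(2C_0)$. Then the regular solution for $P$ at $\mu$ can be normalized by $f(\delta)=e^{\kappa_j\delta}$, and*
$$|f|+|f'|/\kappa\lesssim e^{\kappa_jx},\qquad|f(a)|\ge\kappa^{-C}e^{\kappa_ja},\qquad f'(a)/f(a)=\kappa_j+O(\kappa^{-1/3}).$$

*Proof.* On $(0,\delta)$, apply the contraction for (5.3) with $w=\sqrt x\,I_{\ell+1/2}(\kappa_jx)$ and $x_*=0$, where $\ell$ is the index of $P$ at $0$. On $(\delta,a)$ the upper bound follows from Gronwall's inequality, since $\|P\|_1=O(\kappa)$ there.

Between wells, $\zeta=f'/f-\kappa_j$ satisfies $\zeta'+2\kappa_j\zeta+\zeta^2=O(1)$ in $L^p$. If $\zeta(x_0)=o(\kappa)$, a bootstrap gives
$$|\zeta|\le o(\kappa)e^{-\kappa_j(x-x_0)}+O(\kappa^{-1/3}).$$
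It remains to consider $[\xi_i-\delta,\xi_i+\delta]$ for $i<j$. We show that crossing it preserves $f'/f=\kappa_j(1+o(1))$ and loses at most a power of $\kappa$ in growth. Put $t=\kappa_i(x-\xi_i)$.

Suppose first that $k=\kappa_j/\kappa_i$ stays away from $1$. The rescaled potential is $-2\operatorname{sech}^2t+o(1)$ in $L^1(dt)$. Variation of constants gives $f=Ce^{kt}(k-\tanh t+o(1))$, with the corresponding formula for the derivative. This suffices.

Otherwise $f''=(Q_i-\lambda_i+D)f$. Up to a negligible term, $D=Z+\lambda_i-\mu$ is bounded and has modulus at least $1/(2C_0)$ at $\xi_i$. Put
$$\phi=\exp\Big(-\int_{\xi_i}^xM_{2i}\Big)=(1+o(1))\operatorname{sech}t,\qquad\theta=\phi\int_{\xi_i}^x\phi^{-2}=O(\kappa^{-1}e^{|t|}).$$
Write $(f,f')=A(\phi,\phi')+B(\theta,\theta')$, so that $A'=-D\theta f$ and $B'=D\phi f$. Normalize $f=\phi$ at the left end. There $A=1+o(\kappa^{-1})$ and $B$ is negligible.

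The upper bound $|f|\lesssim e^t$ gives $|A-1|\lesssim\kappa^{-1}+\kappa^{-2}e^{2t}$. Hence
$$B=\int_{\xi_i-\delta}^xD\phi^2+O(\kappa^{-2})+O(\kappa^{-1}\sup|B|).$$
So $B=O(\kappa^{-1})$, and $|B|\asymp\kappa^{-1}$ at the right end. This yields $|f|\lesssim e^{-|t|}+\kappa^{-2}e^t$, and then $|A|\lesssim1+\kappa^{-4}e^{2t}$. At the right end, therefore, $f=(1+o(1))B\theta$ and $f'=(1+o(1))B\theta'$. There $|\theta|\asymp\kappa^{-1}e^t$ and $\theta'/\theta=\kappa_j(1+o(1))$, as required. ∎

Apply the lemma with $Z=0$ and $a=\xi_j-4\delta$. Equation (5.3) then gives (I) for $M_{2j-1}$. Choose $c_j$ so that $M_{2j}(\xi_j)=M_{2j}^0(\xi_j)$. Since $M_{2j}=f_j^2/\tau_j-M_{2j-1}$, we get
$$c_j=(1+o(1))\,f_j(\xi_j)^2/(2\kappa_j).$$
Equation (5.3) with $x_*=\xi_j$ gives (I) for $M_{2j}$. In particular $\tau_j\neq0$ on that interval.

On $(0,\xi_j-\delta)$, both $f_j/x$ and $f_j'$ are negligible relative to $f_j(\xi_j)$, and $|Q_{j-1}|\lesssim\kappa^2x^{-2}+|v|$. This gives (II).

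Set $q=Q_N-V_{\ell_1,0}$. Then $q\in X$, and (c) holds.

### 5.4. Removing the eigenvalues

**Lemma 5.** *Let $j=\lceil i/2\rceil$ and $D=W-W(\xi_j)$. Suppose $\zeta=O(1)$ solves*
$$\zeta'-2M_i\zeta+\zeta^2=D+E$$
*on $(a,1)$, where $a\ge\xi_j-3\delta$ and $E$, $yE'$ are small. For even $i$, assume also that $a=\xi_j-3\delta$ and $E=O(\kappa^{-1})$ on $(a,\xi_j+3\delta)$. Put*
$$\chi=\kappa/\omega,\qquad\zeta_0=-\chi\sigma_iD/(2\kappa_j).$$
*Then $\omega(\zeta-\zeta_0)$, $\zeta'$ and $y\zeta''$ are small on $(a,1)$ for odd $i$, and on $(a+\delta,1)$ for even $i$. When $\sigma_i\equiv1$, the constant $W(\xi_j)$ may be replaced by any bounded complex constant.*

*Proof.* Drop the index $i$. Use (5.2) with $w=\exp(-\int M)$ and $x_*=1$. For even $i$ and $x<\xi_j$, use $x_*=a$ instead. Initial values at $a$ contribute terms $O(\kappa^Ce^{-c\kappa(x-a)})$, which we omit.

First, $\omega\zeta$ is tame, so $\zeta^2$ is small. For even $i$, also $\zeta=O(\kappa^{-1})$ on $|x-\xi_j|\le2\delta$.

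Write $M=\kappa_j\sigma+\vartheta$. By (I), $|\vartheta|\lesssim y^{-1}$ and $|\vartheta'|\lesssim y^{-2}+g$ with $g$ tame. The function $\zeta_1=\zeta-\zeta_0$ solves $\zeta_1'-2M\zeta_1=S-\zeta^2$, where
$$S=E+D(1-\chi\sigma^2)-\chi\sigma\vartheta D/\kappa_j-\zeta_0' .$$
Termwise, $S$ and $yS'$ are small. Here we use $1-\chi=(1+\kappa y)^{-1}$ and, for even $i$, $D(\xi_j)=0$. Thus $\omega\zeta_1$ and $\zeta_1'$ are small, and $\zeta_1=O(\kappa^{-1})$. For even $i$, $S=O(\kappa^{-1})$ on $|x-\xi_j|\le2\delta$. So in that case $\zeta_1=O(\kappa^{-2})$ on $|x-\xi_j|\le\delta$.

Now differentiate:
$$\zeta_1''-2M\zeta_1'=S'+2(\kappa_j\sigma'+\vartheta')\zeta_1-2\zeta\zeta' .$$
By the bounds just obtained, $y$ times the right side is small. The weighted estimate in (5.2) shows that $y\omega\zeta_1'$ is small, and hence so is $y\zeta_1''$. Finally, $\zeta_0'$ and $y\zeta_0''$ are small. ∎

Starting from $R_N=0$, we construct $P_j=Q_j+W+R_j$ downward in $j$. The inductive claim is that $R_j$ and $yR_j'$ are small, and that on $(0,\xi_{j+1}-\delta)$
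$$R_j=O(e^{-c\kappa}),\qquad R_j'=O(e^{-c\kappa}(1+|v|)).$$

Put $a=\xi_j-3\delta$ and $\phi=\exp(-\int_{\xi_j}^xM_{2j})$. We seek an eigenfunction $\psi$ of $P_j$, with eigenvalue $\mu_j=\lambda_j+e$, of the form $\phi\exp\int\zeta$ on $(a,1)$.

Let $f$ be the regular solution for $P_j$ at this energy, and put $\beta(e)=f'(a)/f(a)+M_{2j}(a)$. By Lemma 4, $\beta$ is analytic and $O(\kappa^{-1/3})$ for $|e-W(\xi_j)|<1/(2C_0)$. With $\mathcal G$ as in the proof of Lemma 5, consider
$$\zeta=\mathcal G(W+R_j-e-\zeta^2)+1_{x<\xi_j}\,\beta(e)\,\phi(a)^2/\phi^2,$$
$$e\int_a^1\phi^2=\int_a^1\phi^2(W+R_j-\zeta^2)+\beta(e)\phi(a)^2 .$$
The second equation says that $\zeta$ is continuous at $\xi_j$. The system is a contraction on $\|\zeta\|_\infty+|e-W(\xi_j)|\le C\kappa^{-1/3}$. The first equation gives $\zeta=O(\kappa^{-1})$ near $\xi_j$. The second then gives $e=W(\xi_j)+O(\kappa^{-1})$, so Lemma 5 applies to $\zeta$.

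Next use (5.3), with $x_*=1$, to solve
$$\tilde\zeta'-2M_{2j-1}\tilde\zeta+\tilde\zeta^2=W+R_j-2\zeta'-e\qquad\text{on }(\xi_j-2\delta,1).$$
Lemma 5 applies again. The solution $f_j^{-1}\exp\int\tilde\zeta$ is regular at $1$, so it is proportional to the second seed $\psi^{-1}\int_x^1\psi^2$.

Put $P_{j-1}=P_j-2(\log\int_x^1\psi^2)''$. Then
$$\int_0^x(R_{j-1}-R_j)=\frac{2\psi^2}{\int_x^1\psi^2}-\frac{2f_j^2}{\tau_j}.\tag{5.4}$$
On $(0,\xi_j-\delta)$, Lemma 4 shows that $\log\int_x^1\psi^2$ obeys the bounds in (II). On $(\xi_j-2\delta,1)$, the function (5.4) equals $-2(\zeta+\tilde\zeta)$. This closes the induction.

By Lemma 5, (5.4) vanishes at $1$. On the latter interval it equals $\chi(1+\sigma_{2j})D/\kappa_j+O(\kappa^{-1-1/p})$ in $L^p$. Hence $R=R_0$ has mean zero and satisfies (b) and (d). Part (a) follows from §2.

The fixed points are analytic in $v$ and pointwise continuous in the configuration. For fixed $\kappa$, all our majorants are bounded by finite sums of functions $C\mathcal K^m(1+|v|)$. Dominated convergence gives continuity in norm.

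### 5.5. Proof of (e)

Put $b=1-2\delta$. We first show that the two potentials $Q_N$ differ negligibly on $(b,1)$.

Let $\varphi=(\varphi_j)$ be the column of solutions for $Q_0$ at the $\lambda_j$ that are regular at $0$, with $\varphi_j(\delta)=e^{\kappa_j\delta}$. Normalize $f_j/\varphi_j\to1$ at $0$, so that $f_j(\delta)\asymp e^{\kappa_j\delta}$. Put
$$T=\operatorname{diag}(c_j)+\int_0^x\varphi\varphi^T .$$
Iterated double commutation gives $\det T=\prod\tau_j$. The components of $g=T^{-1}\varphi$ solve the equation for $Q_N$ at the $\lambda_j$, and $(T^{-1})'=-gg^T$.

We have $T_{jj}(b)\lesssim e^{2\kappa_jb}$. Lemma 4 and (I) give $\tau_j(b)\ge\kappa^{-C}e^{2\kappa_jb}$. By Hadamard's inequality,
$$\int_b^1g_j^2\le(T^{-1})_{jj}(b)\le\kappa^Ce^{-2\kappa_jb}.$$
Since $\|Q_N\|_{L^1(b,1)}\lesssim\kappa^2$, a bound of the same form holds for $g_j^2+g_j'^2$ on $(b,1)$.

Label the second configuration by the same energies. Its matrix is $T+\Delta$, with $\Delta$ diagonal and $|\Delta_{jj}|\lesssim e^{2\kappa_j(b-\delta)}$. So $|\Delta|^{1/2}T^{-1}|\Delta|^{1/2}$ is negligible in $C^2[b,1]$. The difference of the potentials is $-2(\log\det(I+\Delta T^{-1}))''$, which is therefore negligible there.

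Now take any complex $Q$ with $Q-U_r=O(1)$ in $L^p(b,1)$, and any complex $\mu_j=\lambda_j+O(1)$. On $(b,1)$, perform the $r$ backward steps with seeds regular at $1$. Do this for $Q$ at the energies $\lambda_j$, and for $Q+W$ at the energies $\mu_j$. Write the difference of the results as $W+\mathcal R(Q,\mu)$.

By (5.3) and the $L^p$ estimates of Lemma 5 with $\sigma\equiv1$, the map $\mathcal R$ is analytic, with $X^1$ norm $O(\kappa^{-1/p})$. By Cauchy's estimate, its Lipschitz constant is $O(\kappa^{-1/p})$. The determinant formula shows that $\mathcal R$ does not depend on the order of the $\lambda_j$ or of the $\mu_j$.

For both configurations, $R=\mathcal R(Q_N,\mu)$ on $(b,1)$. After reordering, the arguments differ by $O(\kappa^{-1})$. This proves (e), and Proposition 3. ∎

## 6. Proof of Theorem A

With $\iota$ from Proposition 1, put
$$k_*=\max(1,-\iota),\qquad N=8nk_*,\qquad r=2N .$$
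Take $u=0$ and a small $v_0$ as in §4. Define
$$G(v,R)=\big(F_1(v_0+v),\,F_2(v_0+v+R)\big).$$
By (F1), $G$ is analytic from a neighbourhood of $0$ in $X_0\times X_0^1$ to $Y$. Write $dG$ for its differential at $0$.

### 6.1. The obstruction

Let $p=2$. Let $\pi_i$ project $X_{\epsilon_i}$ onto $\operatorname{ran}dF_i(v_0)$ along a finite dimensional subspace of $C_c^\infty$. The corank of $dF_i$ is locally constant. By the constant rank theorem, for $w,\tilde w\in X_0$ near $v_0$,
$$\pi_iF_i(w)=\pi_iF_i(\tilde w)\ \Longrightarrow\ F_i(w)=F_i(\tilde w).\tag{6.1}$$

The map $\pi=(\pi_1,\pi_2)$ is a bounded projection of $Y$. By (F3), its kernel has dimension at least $r$. By Propositions 1 and 2, the codimension $k$ of $\operatorname{ran}dF(v_0)$ in $\pi Y$ satisfies
$$k\le(r-\iota)-r\le k_* .$$
This bound is independent of the number of wells, which is what makes the construction possible.

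We claim that $dG$ maps $X_0\times(C_c^\infty\cap X_0)$ onto $\pi Y$. Every element of $\pi Y$ has the form $(dF_1v,\,dF_2(v+R))$ with $v,R\in X_0$. For equal parities, (F1) gives also $\Pi_\epsilon R\in X^1$. Approximate $R$ in $X_0$ by test functions, with convergence of $\Pi_\epsilon R$ in $X^1$ in the latter case. This shows that the image is dense. It is closed, because it contains a closed subspace of finite codimension.

We can therefore choose $z_1,\dots,z_k\in C_c^\infty\cap X_0$ such that
$$L(v,c)=dG(v,c\cdot z)$$
is an isomorphism $X_0\times\mathbb R^k\to\pi Y$.

For $p=3/2$, the operator $L$ into $Y$ is Fredholm of the same index as for $p=2$. The spaces for $p=2$ embed densely in those for $p=3/2$. On passing to $p=3/2$, the kernel can thus only grow and the cokernel only shrink. So neither changes, and $L$ has a bounded left inverse for $p=3/2$.

Let $\eta(R)\in\mathbb R^k$ be the $c$-component of this left inverse applied to $dG(0,R)$. Then $\eta(z_i)$ is the $i$-th unit vector. Extend $\eta$ boundedly to $X^1$, with $p=3/2$. There is $\Gamma\in L^1_{\rm loc}((0,1);\mathbb R^k)$ such that $\eta(R)=\int\Gamma R'$ for compactly supported $R$. Put
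$$h(x)=2\Gamma(x)W'(x)-2\int_{1/2}^x\Gamma W'' .$$
Integration by parts gives
$$\eta(2W'\varphi)=\int h\varphi'\qquad(\varphi\in C_c^\infty).\tag{6.2}$$

### 6.2. Choosing the wells

A *switch* is a quadruple $(\xi,\xi',\tilde\xi,\tilde\xi')$ in $(0,1)$ with
$$W(\xi)+W(\xi')=W(\tilde\xi)+W(\tilde\xi').$$
Its *vector* is $d=h(\tilde\xi)+h(\tilde\xi')-h(\xi)-h(\xi')$. Switches form a three dimensional manifold. The essential range of $d$ is symmetric under $d\mapsto-d$.

This range spans $\mathbb R^k$. Indeed, if $e\cdot d=0$ almost everywhere, then $e\cdot h$ is almost everywhere an affine function of $W$. By (6.2), $e\cdot\eta$ then vanishes on test functions of mean zero. Evaluating at the $z_i$ gives $e=0$.

Choose $k_*$ spanning vectors in the essential range. For each such vector $d$, take $d,d,-d,-d$ with positive weights satisfying $s_1+s_2=s_3+s_4$. Do this $n$ times, with all weights distinct. Approximate the vectors by those of actual switches, and adjust the weights slightly. We obtain $n$ groups $\mathcal S_1,\dots,\mathcal S_n$ of $4k_*$ switches, with weights $s_\nu^0>0$, such that:

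* all points of all switches are distinct Lebesgue points of $\Gamma$;
* all weights are distinct;
* in each group the vectors $d_\nu$ span $\mathbb R^k$, and $\sum_{\nu\in\mathcal S_l}s_\nu^0d_\nu=0$.

For $\theta=(\theta_1,\dots,\theta_n)$ in a small closed cube about $0$ in $(\mathbb R^k)^n$, choose weights $s_\nu(\theta)$ near $s_\nu^0$, affine in $\theta$, with
$$\sum_{\nu\in\mathcal S_l}s_\nu d_\nu=\theta_l .$$

The configuration $\mathsf A$ has two wells for each switch. They lie at $\xi_\nu$ and $\xi_\nu'$, with energies
$$\lambda_\nu=-\kappa^2/s_\nu^2,\qquad\lambda_\nu'=\lambda_\nu+W(\tilde\xi_\nu)-W(\xi'_\nu).$$
To form $\mathsf B_l$, keep the energies and move the wells with $\nu\in\mathcal S_l$ to $\tilde\xi_\nu$ and $\tilde\xi_\nu'$. This preserves the set $\{\lambda_j^*\}$, because
$$\lambda_\nu+W(\tilde\xi_\nu)=\lambda_\nu'+W(\xi_\nu'),\qquad\lambda_\nu'+W(\tilde\xi'_\nu)=\lambda_\nu+W(\xi_\nu).\tag{6.3}$$
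Then displace the $j$-th well of $\mathsf B_l$ by $t_{lj}/\kappa$, where $|t_{lj}|\le M$. For suitable $\delta$ and $C_0$, independent of $M$, all these are configurations once $\kappa$ is large.

Let $R_{\mathsf A}$ be the function $R$ for $\mathsf A$ with $v=0$. Let $R_l(v)$ be the one for $\mathsf B_l$. We claim that, uniformly in the parameters for fixed $M$,
$$\kappa\,\eta\big(R_l(0)-R_{\mathsf A}\big)=\theta_l+o(1).\tag{6.4}$$

By (d) and (e), we may multiply the difference by a cutoff supported in $(\delta,1-\delta)$ and equal to $1$ on $(2\delta,1-2\delta)$. Let $\rho_\kappa$ be $\kappa$ times the result. By (d), $\rho_\kappa\to2W'\varphi$ in distributions, where
$$\varphi=\sum_{\nu\in\mathcal S_l}s_\nu\big(1_{x>\tilde\xi_\nu}+1_{x>\tilde\xi'_\nu}-1_{x>\xi_\nu}-1_{x>\xi'_\nu}\big).$$
If $\Gamma$ were smooth, this would give $\int\Gamma\rho_\kappa'\to\int h\,d\varphi=\theta_l$.

In general, (d) gives $|\rho_\kappa'|\lesssim1+\sum\kappa e^{-c\kappa|x-\xi|}$, summed over the chosen Lebesgue points. Replace $\Gamma$ by a smooth function that has the same values at these points and is $\varepsilon$-close in $L^1(\delta,1-\delta)$. The error is $O(\varepsilon)+o(1)$. This proves (6.4).

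### 6.3. Solving the equations

For each $l$, consider the equation
$$\pi\,G\big(v,\,R_l(v)+c\cdot z\big)=\pi\,G(0,R_{\mathsf A})$$
for real $(v,c)\in X_0\times\mathbb R^k$, with $p=2$. By (b) and Cauchy's estimate, $R_l$ has norm and Lipschitz constant $O(\kappa^{-1/p})$ on $\|v\|_p\le\frac12$. Since $L$ is invertible, contraction gives a solution $(v_l,c_l)=O(\kappa^{-1/2})$ that is continuous in $(\theta,t)$. By (6.1), the equation holds without $\pi$.

We now read this same equation with $p=3/2$, where the errors are smaller. Put $\varepsilon=\|v_l\|_{3/2}+|c_l|$, which is $o(1)$. Taylor's formula gives
$$L(v_l,c_l)+dG\big(0,R_l(0)-R_{\mathsf A}\big)=O\big((\varepsilon+\kappa^{-2/3})^2\big).$$
The left inverse first gives $\varepsilon=O(\kappa^{-2/3})$. It then gives
$$c_l=-\eta\big(R_l(0)-R_{\mathsf A}\big)+O(\kappa^{-4/3}).$$
By (6.4),
$$-\kappa c_l=\theta_l+o(1).\tag{6.5}$$

Match the deep eigenvalues $\mu_j$ of $\mathsf B_l$ with those of $\mathsf A$ according to (6.3). Let $\xi_{lj}$ be the undisplaced position of the $j$-th well. By (b), $\kappa$ times the difference of the $j$-th matched pair is
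$$W'(\xi_{lj})\,t_{lj}+O(1),\tag{6.6}$$
where the bound is independent of $M$ once $\kappa$ is large.

Fix $M$ large, and then take $\kappa$ large. The expressions (6.5) and (6.6) are continuous on the box of parameters $(\theta,t)$. Each component has opposite signs on the corresponding pair of faces. By the Poincaré–Miranda theorem, they have a common zero.

At this zero, let $q_0$ be the potential given by Proposition 3 for $\mathsf A$ and $v=0$. Let $q_l$ be the one for $\mathsf B_l$ and $v=v_l$. All are real and in $L^2(0,1)$. They have the same deep eigenvalues $\{\lambda_j\}$ for $\ell_1$, and the same deep eigenvalues $\{\mu_j\}$ for $\ell_2$. Since $c_l=0$,
$$F_1(v_0+v_l)=F_1(v_0),\qquad F_2\big(v_0+v_l+R_l(v_l)\big)=F_2(v_0+R_{\mathsf A}).$$
All arguments have mean zero. By (F2) and (a), all the remaining eigenvalues agree as well.

Finally, of any two of these configurations, one has a well at a fixed distance from all wells of the other. By (c), the potentials are pairwise distinct for large $\kappa$. ∎
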